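\documentclass[reqno,11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\Cs}{C_{0,\sigma}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Regularity criteria for NSE in all dimensions]{The Caffarelli--Kohn--Nirenberg criterion on time slices in all dimensions, up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Leray--Hopf solutions of the Navier--Stokes equations with the no-slip condition in a bounded smooth domain of any dimension $d\ge3$. We prove that the Caffarelli--Kohn--Nirenberg smallness condition, imposed uniformly on a time slice, implies regularity up to the boundary near that slice. No local energy inequality is assumed. We also prove a one-scale criterion, and show that the interior non-Lebesgue points of every such solution form a set of parabolic Hausdorff dimension at most $d-1-2/d$.
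\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the incompressible Navier--Stokes equations
\begin{equation}\label{ns}
\left\{\begin{aligned}
u_t+u\cdot\nabla u-\Delta u+\nabla p&=f,\\
\nabla\cdot u&=0
\end{aligned}\right.
\end{equation}
in $Q_T=\Omega\times(0,T)$, with the no-slip condition
\begin{equation}\label{bd}
u=0\quad\text{on }\partial\Omega\times(0,T).
\end{equation}
Throughout, $\Omega\subset\bR^d$ is a bounded domain with smooth boundary, $d\ge3$ is arbitrary, and $f\in L_\infty(Q_T)$. The case of most interest is $d\ge5$.

Let $\cV$ be the space of smooth divergence free fields with compact support in $\Omega$, and let $H$ and $V$ be its closures in $L_2(\Omega)$ and $W^1_2(\Omega)$. A \emph{Leray--Hopf solution} of \eqref{ns}--\eqref{bd} is a field $u\in L_2(0,T;V)$, weakly continuous from $[0,T]$ to $H$, with two properties. First, for all $\phi\in\cV$ and $0\le s\le t\le T$,
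\begin{equation}\label{weak}
(u(t)-u(s),\phi)=\int_s^t\big[-(\nabla u,\nabla\phi)+(u\otimes u,\nabla\phi)+(f,\phi)\big]\,d\tau.
\end{equation}
Second, for almost every $s$ and all $t\in[s,T]$,
\begin{equation}\label{energy}
\|u(t)\|_2^2+2\int_s^t\|\nabla u\|_2^2\,d\tau\le\|u(s)\|_2^2+2\int_s^t(f,u)\,d\tau.
\end{equation}
Such $s$ are called \emph{good times}. Hopf's construction \cite{Hopf}, together with the compactness of $V\subset H$, gives a Leray--Hopf solution for every initial value in $H$ and in every dimension. A time $\hat t\in(0,T)$ is \emph{regular} if $u$ is bounded in $\Omega\times(\hat t-\tau,\hat t+\tau)$ for some $\tau>0$, and \emph{singular} otherwise. Near a regular time, $u$ and $\nabla u$ are H\"older continuous up to the boundary by the $L_q$ theory of the Stokes system \cite{Giga86,GS}.

Our main result is that the criterion of Caffarelli, Kohn, and Nirenberg holds in every dimension, for every Leray--Hopf solution and up to the boundary, when it is imposed uniformly on a time slice.

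Partial regularity theory began with Scheffer \cite{Sch77}. For $d=3$, Caffarelli, Kohn, and Nirenberg \cite{CKN} considered suitable weak solutions, which satisfy a local energy inequality. They proved that a point is regular if the scaled Dirichlet integral is small there, and deduced that the singular set has zero one-dimensional parabolic measure. Lin \cite{Lin} gave a proof by compactness. The boundary case is due to Seregin \cite{Ser02} and to Seregin, Shilkin, and Solonnikov \cite{SSS}. The recent construction of blowup with a smooth force \cite{OpenAI,LR} shows that singular times do occur.

For $d=4$ we refer to Scheffer \cite{Sch78}, Dong and Du \cite{DD07}, and Dong and Gu \cite{DG1}. In \cite{DG2}, Dong and Gu proved $\varepsilon$-regularity criteria and partial regularity up to the boundary, both in this case and for the 6D stationary equations. They assume that the solution is suitable, a property which the usual approximations are not known to produce when $d=4$. Wu \cite{Wu} worked around this difficulty with defect measures.

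Dong and Gu \cite{DG2} asked what can be done for $d\ge5$. They observed that the energy controls $u$ only in $L_{2(d+2)/d}$, so that the cubic term in the local energy inequality need not even be integrable. The criteria we know of in these dimensions require more of $u$, such as a Serrin condition \cite{Giga86} or boundedness in $L_d$ \cite{DD09}.

We now state our results. The scale-invariant quantities $E$, $F$, and $A$ are defined in Section \ref{s21}. The first theorem corresponds to Theorem 1.1 of \cite{DG2}.

\begin{theorem}\label{th1}
There is a constant $\varepsilon_0=\varepsilon_0(d,\Omega)>0$ such that the following holds. Let $u$ be a Leray--Hopf solution of \eqref{ns}--\eqref{bd} and $\hat t\in(0,T)$. If
\begin{equation}\label{ckn}
\limsup_{r\searrow0}\ \sup_{x\in\bar\Omega}\ \frac1{r^{d-2}}\int_{\hat t-r^2}^{\hat t}\int_{B(x,r)\cap\Omega}|\nabla u|^2\,dy\,dt\le\varepsilon_0,
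\end{equation}
then $\hat t$ is a regular time. The same is true with $r^{-d}|u|^2$ in place of $r^{2-d}|\nabla u|^2$.
\end{theorem}

At a regular time the left side of \eqref{ckn} is zero, so the condition is also necessary. It involves only cylinders with top at time $\hat t$, and nothing is assumed about $u$ being regular before $\hat t$.

The second theorem requires smallness at one scale only. It corresponds to Theorem 1.2 of \cite{DG2}, but contains neither the pressure nor $|u|^3$. The total energy enters through a factor which grows more slowly than any power of it.

\begin{theorem}\label{th2}
There is a constant $K=K(d,\Omega)$ such that the following holds. Let $u$ be a Leray--Hopf solution of \eqref{ns}--\eqref{bd}, $\hat t\in(0,T)$, $0<\rho\le\min\{K^{-1},\hat t^{1/2}\}$, and $\rho^{5/2}\|f\|_\infty\le K^{-1}$. If
\[
F(\rho)\le\Theta^{-1},\qquad\text{where}\quad\Theta=\exp\Big(K\sqrt{\log(2+A(\rho))}\Big),
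\]
then $|u|\le\Theta/\rho$ in $Q_T\cap\{|t-\hat t|\le\rho^2/\Theta^2\}$.
\end{theorem}

Thus a singularity is visible at every small scale, and it survives passage to a limit. For suitable weak solutions in three dimensions, the latter fact can be found in \cite{RS}.

\begin{corollary}\label{cor}
{\rm(i)} Let $\hat t$ be a singular time of a Leray--Hopf solution and $\eta>0$. Then $F(r)>r^\eta$ for all sufficiently small $r$.

{\rm(ii)} Let $u_n$ be Leray--Hopf solutions with forces $f_n$, such that $\|f_n\|_\infty$ and $\sup_t\|u_n(t)\|_2$ are bounded and $u_n\to u$ in $L_2(Q_T)$. If $u_n$ has a singular time $t_n$ and $t_n\to\hat t\in(0,T)$, then $u$ is unbounded in $\Omega\times(\hat t-\tau,\hat t)$ for every $\tau\in(0,\hat t)$.
\end{corollary}

Our last result is local and unconditional. We call $z\in Q_T$ a \emph{Lebesgue point} of $u$ if, for some $c\in\bR^d$, the mean of $|u-c|$ over the parabolic cylinder of radius $r$ centered at $z$ tends to zero with $r$.

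\begin{theorem}\label{th3}
For any Leray--Hopf solution of \eqref{ns}--\eqref{bd}, the points of $Q_T$ which are not Lebesgue points form a set of parabolic Hausdorff dimension at most $d-1-2/d$.
\end{theorem}

The bound is $4/3$ for $d=3$, where no suitability is assumed, and $18/5$ for $d=5$.

The proofs of Theorems \ref{th1} and \ref{th2} never localize the energy. At scale $r$ we write $u=v+w$, where $v$ is an exact bounded solution in all of $\Omega$, and we estimate $w$ by the global inequality \eqref{energy}. On passing to the next scale, we move the large-scale part of a time average of $w$ into $v$. The uniform smallness of $u$ keeps $r\|v\|_\infty$ small. Meanwhile $\|w\|_2$ is multiplied by a factor which we can make as small as we wish, while the ratio of the scales stays fixed. Hence $\|w\|_2$ decays faster than a prescribed power of $r$, and this overcomes the supercriticality of the energy in any dimension.

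Several ideas are borrowed. A splitting of this kind goes back to Calder\'on \cite{Cal}, and the estimate of $w$ is that of Serrin \cite{Serrin}. Weak-strong stability was used to prove $\varepsilon$-regularity in three dimensions by Albritton, Barker, and Prange \cite{ABP}, and near the boundary by Li \cite{Li}. Correcting a comparison solution repeatedly through its low modes is the mechanism of data assimilation \cite{AOT}, which Biswas and Price \cite{BP} connected with regularity. The closest earlier criterion we know of is that of Luo \cite{Luo}. It concerns the three-dimensional equations without boundary, and bounds the frequencies below $\lambda$ on time intervals of length comparable to $\lambda^{-2}$. The proof of Theorem \ref{th3} uses the Oseen kernel in the manner of O'Leary \cite{OL}.

We do not prove that the singular set in the sense of \cite{CKN,DG2} has zero $(d-2)$-dimensional measure for $d\ge5$. Theorem \ref{th1} is not local in space, and Theorem \ref{th3} is interior and concerns a weaker notion of regular point. There is a heuristic reason not to expect a local form of Theorem \ref{th1}. A vortex of diameter $\delta$ and speed $\delta^{-2}$ can cross a unit ball within its viscous lifetime $\delta^2$, yet its energy $\delta^{d-4}$ is small when $d\ge5$. See \cite{AD} for this effect in linear equations.

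The rest of the paper has two parts. Section \ref{s2} contains the proofs of Theorems \ref{th1} and \ref{th2} and of Corollary \ref{cor}, in three steps. We first pass from the smallness of $E$ to that of $F$, then improve a splitting from one scale to the next, and finally iterate. Section \ref{s3} contains the proof of Theorem \ref{th3}. Two auxiliary lemmas are proved in the Appendix.

\section{$\varepsilon$-regularity criteria}\label{s2}
\subsection{Notation and Settings}\label{s21}
Fields on $\Omega$ are extended by zero to $\bR^d$. We write $\|\cdot\|_q$ for the $L_q(\Omega)$ norm and $(\cdot,\cdot)$ for the $L_2$ inner product, except that $\|f\|_\infty$ is taken over $Q_T$. The closure of $\cV$ in the uniform norm is denoted by $\Cs$. It consists of the continuous divergence free fields on $\bar\Omega$ which vanish on $\partial\Omega$; see \cite{AG}. We fix a radial function $0\le\varphi\in C_0^\infty(B(0,1))$ with unit integral, and put $\varphi_s=s^{-d}\varphi(\cdot/s)$.

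Constants denoted by $N$ depend only on $d$ and $\Omega$. Constants denoted by $C$ may also depend on the solution, the force, and other fixed data, but not on the running scale.

For $z=(x,\hat t)$ and $0<r\le\hat t^{1/2}$, let $Q(z,r)=B(x,r)\times(\hat t-r^2,\hat t)$ and
\[
E(r,z)=\frac1{r^{d-2}}\int_{Q(z,r)}|\nabla u|^2,\qquad F(r,z)=\frac1{r^d}\int_{Q(z,r)}|u|^2.
\]
With $\hat t$ fixed, we set
\begin{gather*}
E(r)=\sup_{x\in\bar\Omega}E(r,(x,\hat t)),\qquad F(r)=\sup_{x\in\bar\Omega}F(r,(x,\hat t)),\\
A(r)=\frac1{r^{d-2}}\sup_{\hat t-r^2\le t\le\hat t}\|u(t)\|_2^2.
\end{gather*}

\subsection{The proof}
We need a mollifier which preserves both the divergence free condition and the boundary condition. The construction is of a standard type; compare \cite{EG}.

\begin{lemma}\label{moll}
There are $\delta_0=\delta_0(\Omega)\in(0,1]$ and linear maps $J_\delta:V\to\cV$, $0<\delta\le\delta_0$, such that for all $g\in V$ and $x\in\Omega$,
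\begin{gather}
\|g-J_\delta g\|_2+\delta\|\nabla J_\delta g\|_2\le N\delta\|\nabla g\|_2,\label{J1}\\
|J_\delta g(x)|+\delta|\nabla J_\delta g(x)|\le N\delta^{-d}\int_{B(x,\delta)}|g|\,dy.\label{J2}
\end{gather}
\end{lemma}

Let $\bP$ be the Helmholtz projection and $S(t)$ the Stokes semigroup in $\Omega$. We quote the following estimates.

\begin{lemma}\label{stokes}
The semigroup $S(t)$ is strongly continuous and analytic on $\Cs$. For $0<t\le1$,
\begin{align}
\|S(t)a\|_\infty+t^{1/2}\|\nabla S(t)a\|_\infty&\le N\|a\|_\infty,\label{S1}\\
\|S(t)\bP\nabla\cdot\mathsf G\|_\infty&\le Nt^{-1/4}\|\mathsf G\|_\infty^{1/2}\|\nabla\mathsf G\|_\infty^{1/2},\label{S2}\\
\|S(t)\bP g\|_\infty&\le Nt^{-1/4}\|g\|_{2d}.\label{S3}
\end{align}
Here $a\in\Cs$, $g\in L_{2d}(\Omega)$, and $\mathsf G\in C^1(\bar\Omega)$ is a matrix field which vanishes on $\partial\Omega$ together with its gradient.
\end{lemma}

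The first assertion and \eqref{S1} are due to Abe and Giga \cite{AG}, and \eqref{S2} is due to Abe \cite{Abe16}. Estimate \eqref{S3} follows from the analyticity of $S(t)$ in $L_{2d}$ \cite{Giga81} and the Gagliardo--Nirenberg inequality. The next lemma combines Abe's existence theorem \cite{Abe15}, with a force added, and Serrin's stability estimate.

\begin{lemma}\label{strong}
There are $N_0\ge1$ and $\kappa>0$, depending only on $d$ and $\Omega$, with $N_0\kappa\le1/2$ and the following property. Let $0<r\le1$, $0\le s<s_1\le\min\{T,s+r^2\}$, $a\in\Cs$, and
\[
b:=r\|a\|_\infty+r^{5/2}\|f\|_\infty\le\kappa.
\]
Then there is $v\in C([s,s_1];\Cs)\cap L_2(s,s_1;V)$ which satisfies \eqref{weak} on $[s,s_1]$, with $v(s)=a$ and
\begin{equation}\label{vbd}
\|v(t)\|_\infty+(t-s)^{1/2}\|\nabla v(t)\|_\infty\le N_0b/r,\qquad s<t\le s_1.
\end{equation}
If $s$ is a good time of a Leray--Hopf solution $u$, then $w=u-v$ satisfies
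\begin{equation}\label{wbd}
\|w(t)\|_2^2+\int_s^t\|\nabla w\|_2^2\,d\tau\le2\|u(s)-a\|_2^2,\qquad s\le t\le s_1.
\end{equation}
\end{lemma}

\subsubsection{Step 1}
We show that $F$ is small if $E$ is small. The issue is the local mean velocity, which the gradient does not control. The increment of this mean between two scales is the integral of $u$ against an element of $\cV$, so it can be estimated from \eqref{weak} without the pressure.

\begin{lemma}\label{means}
Let $z=(x,\hat t)$ and $R=2^Jr\le\hat t^{1/2}$, where $J\ge0$ is an integer. Suppose that $B(x,R)\subset\Omega$, and write $E_j=E(2^jr,z)$, $F_j=F(2^jr,z)$. Then
\begin{align*}
F_0^{1/2}&\le N\sum_{j=0}^J2^{-j}E_j^{1/2}+N\sum_{j=1}^J2^{-j}E_j^{1/2}F_j^{1/2}+NrR^2\|f\|_\infty\\
&\quad+N\Big(R^{-d}\int_{\hat t-r^2}^{\hat t}\int_{B(x,R)}|u|^2\Big)^{1/2}.
\end{align*}
\end{lemma}

\begin{proof}
Let $[u]_s(t)=\int\varphi_s(y-x)u(y,t)\,dy$. By the Poincar\'e inequality,
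\begin{equation}\label{poi}
F_0^{1/2}\le NE_0^{1/2}+N\big\|[u]_r\big\|_{L_2(\hat t-r^2,\hat t)}.
\end{equation}
The function $\varphi-\varphi_2$ is radial with zero integral. By Newton's theorem it equals $\Delta\psi$ for some $\psi\in C_0^\infty(B(0,2))$. The fields $\Psi^i=e_i\Delta\psi-\nabla\partial_i\psi$ are divergence free and have zero integral.

Let $s=2^{j-1}r$ with $1\le j\le J$. Then $\Psi^i_s:=s^{-d}\Psi^i((\cdot-x)/s)\in\cV$. Since $u$ is orthogonal to gradients, $g:=[u]_s-[u]_{2s}$ has components $g^i=(u,\Psi^i_s)$. The Poincar\'e inequality and \eqref{weak} show that $g$ is absolutely continuous and that, for almost every $t$,
\begin{align*}
|g|&\le Ns^{1-d}\int_{B(x,2s)}|\nabla u|,\\
|g'|&\le N\int_{B(x,2s)}\big(s^{-1-d}|\nabla u|+s^{-d}|u||\nabla u|\big)+N\|f\|_\infty.
\end{align*}
On $(\hat t-4s^2,\hat t)$ we bound $|g|$ by its mean plus the integral of $|g'|$. H\"older's inequality then gives
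\[
\sup_{\hat t-4s^2<t<\hat t}|g(t)|\le Ns^{-1}E_j^{1/2}\big(1+F_j^{1/2}\big)+Ns^2\|f\|_\infty.
\]
Now write $[u]_r$ as $[u]_R$ plus the sum of these increments, and use \eqref{poi} together with $|[u]_R|^2\le NR^{-d}\int_{B(x,R)}|u|^2$.
\end{proof}

\begin{proposition}\label{EF}
There is $\varepsilon_*=\varepsilon_*(d,\Omega)>0$ such that
\[
\limsup_{r\searrow0}E(r)<\varepsilon\le\varepsilon_*\qquad\text{implies}\qquad\limsup_{r\searrow0}F(r)\le N\varepsilon.
\]
\end{proposition}

\begin{proof}
Choose $r_0\le1$ so small that $E(r)\le\varepsilon$ for $r\le3r_0$, and that $|B(y,r)\setminus\Omega|\ge|B(y,r)|/4$ for $y\in\partial\Omega$ and $r\le3r_0$. The Poincar\'e inequality gives
\begin{equation}\label{bpoi}
F(r,(y,\hat t))\le N\varepsilon\qquad\text{for }y\in\partial\Omega,\ r\le3r_0.
\end{equation}
Let $x\in\bar\Omega$ and $r\le r_0$. Let $y\in\partial\Omega$ be a point nearest to $x$, and $\ell=|x-y|$. If $\ell<r$, then $B(x,r)\subset B(y,2r)$, and $F(r,(x,\hat t))\le N\varepsilon$ by \eqref{bpoi}.

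If $\ell\ge r$, we use Lemma \ref{means} with the largest $R=2^Jr\le\min\{\ell,r_0\}$. When $2R>\ell$, we have $B(x,R)\subset B(y,3R)$, so the last term in the lemma is at most $N\varepsilon^{1/2}$ by \eqref{bpoi}. Otherwise $2R>r_0$, and that term is at most $Nr_0^{-d/2}r\sup_t\|u(t)\|_2$. Taking the supremum over $x$, we find
\begin{equation}\label{rec}
F(r)^{1/2}\le N\varepsilon^{1/2}+Cr+N\varepsilon^{1/2}\sum_{j\ge1,\ 2^jr\le r_0}2^{-j}F(2^jr)^{1/2}.
\end{equation}
With $N$ and $C$ as in \eqref{rec}, choose $\varepsilon_*$ so that $N\varepsilon_*^{1/2}\le1/5$. Since $\sum_{j\ge1}2^{-j/2}<5/2$, induction over the intervals $(2^{-k-1}r_0,2^{-k}r_0]$ gives
\[
F(r)^{1/2}\le2N\varepsilon^{1/2}+2Cr^{1/2},\qquad 0<r\le r_0.\qedhere
\]
\end{proof}

\subsubsection{Step 2}
Fix $\hat t\in(0,T]$. By a \emph{splitting at scale $r$}, where $0<r\le\min\{\delta_0,\hat t^{1/2}\}$, we mean a good time $s\in[\hat t-r^2,\hat t-r^2/2]$ together with a field $a\in\Cs$. We measure it by
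\[
b=r\|a\|_\infty+r^{5/2}\|f\|_\infty,\qquad m=r^{1-d/2}\|u(s)-a\|_2.
\]
The next lemma is the main estimate. The constant $N_1$ in it is independent of $\theta$ and $\mu$, and $\mu$ does not appear in the coefficient of $b$.

\begin{lemma}\label{step}
There is $N_1=N_1(d,\Omega)\ge1$ such that the following holds for all $\theta\in(0,1/4]$ and $\mu\in(0,1/2]$. Given a splitting $(s,a)$ at scale $r$ with $b\le\kappa$, put
\[
G=\min\big\{F(\theta r)^{1/2},\ \theta^{1-d/2}m\big\}.
\]
Then there is a splitting $(s',a')$ at scale $\theta r$ with
\begin{align}
b'&\le N_1\big(\theta b+\mu^{-d/2-1}G\big),\label{b'}\\
m'&\le N_1\theta^{1-d/2}\big(\mu+\mu^{-d/2}G\big)m.\label{m'}
\end{align}
\end{lemma}

\begin{proof}
Let $\rho=\theta r$, $\delta=\mu\rho$, and $M=\|u(s)-a\|_2$. Let $v$ and $w=u-v$ be given by Lemma \ref{strong} on $[s,\hat t]$. Writing $\|v\|_\infty$ for the supremum over this interval, we have
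\begin{equation}\label{dv}
\delta\|v\|_\infty\le N_0\mu\theta b\le\mu.
\end{equation}

\emph{Choice of the time.} The interval $[\hat t-\rho^2,\hat t-\rho^2/2]$ lies in $[s,\hat t]$ and contains at least $1/(4\mu^2)$ non-overlapping intervals of length $\delta^2$. By \eqref{wbd}, one of them, say $I$, satisfies
\begin{equation}\label{I}
\int_I\|\nabla w\|_2^2\,dt\le8\mu^2M^2.
\end{equation}
Let $\bar w=\delta^{-2}\int_Iw\,dt\in V$. By \eqref{I} there is a good time $s'\in I$ such that $w(s')\in V$ and
\begin{equation}\label{grad}
\delta\|\nabla w(s')\|_2+\delta\|\nabla\bar w\|_2\le N\mu M.
\end{equation}
We define
\[
a'=v(s')+J_\delta\bar w\in\Cs.
\]

\emph{Estimate of $b'$.} Let
\[
\Lambda^2=\sup_{x\in\bar\Omega}\delta^{-d}\int_I\int_{B(x,\delta)}|w|^2\,dy\,dt.
\]
From $|w|\le|u|+|v|$ we get $\Lambda\le\mu^{-d/2}F(\rho)^{1/2}+N\delta\|v\|_\infty$. From \eqref{wbd} we get
\[
\Lambda\le\sqrt2\,\delta^{1-d/2}M\le\sqrt2\,\mu^{-d/2}\theta^{1-d/2}m.
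\]
These two bounds and \eqref{dv} give
\begin{equation}\label{Lam}
\Lambda\le N\big(\mu^{-d/2}G+\mu\theta b\big).
\end{equation}
By \eqref{J2} and H\"older's inequality, $\|J_\delta\bar w\|_\infty\le N\Lambda/\delta$. Hence
\[
\rho\|a'\|_\infty\le N_0\theta b+N\Lambda/\mu.
\]
Since also $\rho^{5/2}\|f\|_\infty\le\theta b$, we obtain \eqref{b'}.

\emph{Estimate of $m'$.} Put $\zeta=w(s')-\bar w$ and $\phi=J_\delta\zeta\in\cV$. Then $u(s')-a'=\zeta+(\bar w-J_\delta\bar w)$. By \eqref{J1} and \eqref{grad},
\begin{equation}\label{two}
\|\bar w-J_\delta\bar w\|_2+\|\zeta-\phi\|_2\le N\mu M.
\end{equation}
We estimate $(\zeta,\phi)$ from the equation. Subtract \eqref{weak} for $v$ from \eqref{weak} for $u$, with endpoints $s'$ and $t\in I$, and average over $t$. The force cancels, and
\begin{equation}\label{zphi}
|(\zeta,\phi)|\le\int_I\int_\Omega\big(|\nabla w|+2|v||w|+|w|^2\big)|\nabla\phi|\,dy\,dt.
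\end{equation}
By \eqref{J2},
\[
|\nabla\phi(y)|^2\le N\delta^{-d-2}\int_{B(y,\delta)}|\zeta|^2\,dx,
\]
and in particular $\|\nabla\phi\|_2\le N\delta^{-1}\|\zeta\|_2$. Using \eqref{I} for the first term in \eqref{zphi}, and \eqref{dv} and \eqref{wbd} for the second, we see that each contributes at most $N\mu M\|\zeta\|_2$. For the third term, Fubini's theorem gives
\begin{align*}
\int_I\int_\Omega|w|^2|\nabla\phi|^2\,dy\,dt
&\le N\delta^{-d-2}\int_\Omega|\zeta(x)|^2\int_I\int_{B(x,\delta)}|w|^2\,dy\,dt\,dx\\
&\le N\delta^{-2}\Lambda^2\|\zeta\|_2^2.
\end{align*}
Also $\int_I\|w\|_2^2\,dt\le2\delta^2M^2$. By the Cauchy--Schwarz inequality, the third term contributes at most $N\Lambda M\|\zeta\|_2$. Therefore, by \eqref{two},
\[
\|\zeta\|_2^2=(\zeta,\phi)+(\zeta,\zeta-\phi)\le N(\mu+\Lambda)M\|\zeta\|_2.
\]
With \eqref{Lam} and \eqref{two} this gives $\|u(s')-a'\|_2\le N(\mu+\mu^{-d/2}G)M$, which is \eqref{m'}.
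\end{proof}

We now fix the constants, all of which depend only on $d$ and $\Omega$:
\begin{gather*}
\theta=\frac1{4N_1},\qquad\kappa_1=\frac\kappa{2N_1},\qquad N_2=2N_1\theta^{1-d/2},\qquad\mu_0=\frac{\theta^{d+2}}{N_2},\\
\varepsilon_1=\theta^{d/2-1}\kappa_1\mu_0^{d/2+1},\qquad\varepsilon_2=2^{1-d/2}\varepsilon_1.
\end{gather*}
For $0<\mu\le\mu_0$, Lemma \ref{step} yields the implication
\begin{equation}\label{imp}
b\le\kappa,\quad G\le\kappa_1\mu^{d/2+1}\qquad\Longrightarrow\qquad b'\le\kappa,\quad m'\le N_2\mu\,m.
\end{equation}

\subsubsection{Step 3}
Once $m$ is small, the iteration continues with no further hypothesis on $F$.

\begin{proposition}\label{small}
Let $s$ be a good time, $t\in(s,T]$, $r=(t-s)^{1/2}\le\delta_0$, and $a\in\Cs$. Suppose that
\[
r\|a\|_\infty+r^{5/2}\|f\|_\infty\le\kappa,\qquad r^{1-d/2}\|u(s)-a\|_2\le\varepsilon_1.
\]
Then $u(t)\in\Cs$ and $\|u(t)\|_\infty\le N/r$.
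\end{proposition}

\begin{proof}
We use Step 2 with $t$ in the role of $\hat t$ and with $\mu=\mu_0$. The pair $(s,a)$ is a splitting at scale $r$. Whenever $m\le\varepsilon_1$, we have $G\le\theta^{1-d/2}m\le\kappa_1\mu_0^{d/2+1}$. So \eqref{imp} can be applied indefinitely. It gives splittings at the scales $r_k=\theta^kr$ with
\[
b_k\le\kappa,\qquad m_k\le\theta^{(d+2)k}\varepsilon_1.
\]
Let $g_k\in\Cs$ be the value at time $t$ of the solution which Lemma \ref{strong} associates with the $k$-th splitting. By \eqref{vbd} and \eqref{wbd},
\[
\|g_k\|_\infty\le r_k^{-1},\quad\|\nabla g_k\|_\infty\le r_k^{-2},\quad\|u(t)-g_k\|_2\le Nr_k^{d/2-1}\theta^{(d+2)k}.
\]
For a Lipschitz function $h$ on $\bR^d$ and any $\ell>0$, averaging over balls of radius $\ell$ shows that
\[
\|h\|_\infty\le\ell\|\nabla h\|_\infty+N\ell^{-d/2}\|h\|_2.
\]
Taking $h=g_{k+1}-g_k$ and $\ell=\theta^{2k}r_k$, we obtain $\|g_{k+1}-g_k\|_\infty\le N\theta^k/r$. Thus $g_k$ converges uniformly. Its limit is $u(t)$, and the bound follows by summation.
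\end{proof}

\begin{proposition}\label{window}
Let $\hat t\in(0,T)$, $0<\rho\le\min\{\delta_0,\hat t^{1/2}\}$, and $\rho^{5/2}\|f\|_\infty\le\kappa$. Suppose that for some $\mu\in(0,\mu_0]$ and some integer $n\ge1$,
\begin{equation}\label{win}
\max_{1\le k\le n}F(\theta^k\rho)\le\kappa_1^2\mu^{d+2},\qquad(N_2\mu)^nA(\rho)^{1/2}\le\varepsilon_2.
\end{equation}
Then, with $r=\theta^n\rho$, we have $|u|\le N/r$ in $Q_T\cap\{|t-\hat t|\le r^2/N^2\}$.
\end{proposition}

\begin{proof}
Any good time in $[\hat t-\rho^2,\hat t-\rho^2/2]$, together with $a=0$, is a splitting at scale $\rho$ with $b\le\kappa$ and $m\le A(\rho)^{1/2}$. By the first condition in \eqref{win}, we can apply \eqref{imp} $n$ times. By the second, we arrive at a splitting $(s,a)$ at scale $r$ with $b\le\kappa$ and $m\le\varepsilon_2$.

For $t\in[\hat t-r^2/4,\hat t]$ we have $(t-s)^{1/2}\in[r/2,r]$, so Proposition \ref{small} applies. Hence $u(t)\in\Cs$ and $\|u(t)\|_\infty\le N/r$ for all these $t$.

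To go beyond $\hat t$, choose $c\in(0,1/2)$ with $c(N+\kappa)\le\kappa$, and a good time $s_0\in(\hat t-c^2r^2/2,\hat t)$. Apply Lemma \ref{strong} at time $s_0$ and scale $cr$, with $a=u(s_0)$. By \eqref{wbd}, $u=v$ up to the time $\min\{T,s_0+c^2r^2\}$. By \eqref{vbd}, $|u|\le1/(cr)$ there. It remains to enlarge $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Suppose first that $\limsup_{r\searrow0}F(r)<\kappa_1^2\mu_0^{d+2}$. Take $\mu=\mu_0$ and $\rho$ small, so that the first condition in \eqref{win} holds for every $n$. Since $N_2\mu_0<1$, the second holds for large $n$. By Proposition \ref{window}, $\hat t$ is regular. This proves the last assertion of the theorem. The assertion under \eqref{ckn} follows from it by Proposition \ref{EF}, after decreasing $\varepsilon_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $n$ be the least integer with
\[
n^2\ge\log\big(2+A(\rho)^{1/2}/\varepsilon_2\big),\qquad n\ge1,
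\]
and let $\mu=\mu_0e^{-n}$. Then $(N_2\mu)^n\le e^{-n^2}$, so the second condition in \eqref{win} holds. Moreover, $n\le N\sqrt{\log(2+A(\rho))}$. For $k\le n$ we have $F(\theta^k\rho)\le\theta^{-nd}F(\rho)$. So the first condition in \eqref{win} holds if
\[
F(\rho)\le\kappa_1^2\mu_0^{d+2}\theta^{nd}e^{-n(d+2)}.
\]
For large $K$ the right side is at least $\Theta^{-1}$, and $N\theta^{-n}\le\Theta$. Proposition \ref{window} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $A(r)\le Cr^{2-d}$, for each $\eta>0$ we have $\Theta\le r^{-\eta}$ at all sufficiently small scales $r$. This and Theorem \ref{th2} give (i).

In (ii), the same bound on $\Theta$ holds for $u_n$, uniformly in $n$. If $u$ were bounded in $\Omega\times(\hat t-\tau,\hat t)$, it would satisfy $F(\rho)\le C\rho^2$ for small $\rho$. Fix $\rho$ so small that $C\rho^2<\rho$, that $\Theta\le\rho^{-1}$ for every $u_n$, and that the remaining conditions on $\rho$ in Theorem \ref{th2} hold. By the convergence in $L_2(Q_T)$, the solution $u_n$ satisfies $F(\rho)\le\rho\le\Theta^{-1}$ for large $n$. It is then bounded for $|t-\hat t|\le\rho^4$, which contradicts $t_n\to\hat t$.
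\end{proof}

\section{Lebesgue points}\label{s3}
This section does not use \eqref{energy}.

\subsection{Notation and Settings}
For $z=(x,t)$ we write $|z|=|x|+|t|^{1/2}$ and $Q^*(z,r)=B(x,r)\times(t-r^2,t+r^2)$. Let $E^*(r,z)$ and $F^*(r,z)$ be defined like $E(r,z)$ and $F(r,z)$, with $Q^*$ in place of $Q$. The proof of Lemma \ref{means} uses only the lengths and the nesting of the time intervals. The lemma therefore also holds for centered cylinders contained in $Q_T$.

Let $\Gamma(x,t)$ be the kernel of $-e^{t\Delta}\bP\nabla\cdot{}$ in $\bR^d$, extended by zero to $t\le0$. It is continuous on $\{t\ne0\}$ and obeys the classical Oseen bound $|\Gamma(z)|\le N|z|^{-d-1}$. Its convolution $\Gamma_\delta$ with $\varphi_\delta$ in the space variables satisfies
\begin{equation}\label{ker}
|\Gamma_\delta(z)|\le N(\delta+|z|)^{-d-1},\qquad\|\Gamma_\delta\|_{L_2(\bR^{d+1})}\le N\delta^{-d/2}.
\end{equation}
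The pointwise estimate follows from the Oseen bound if $|z|\ge2\delta$, and from Fourier inversion otherwise.

\subsection{Proof}
Fix $\gamma\in(1-2/d,1)$. By the Vitali covering lemma, the points $z\in Q_T$ at which
\[
\limsup_{r\searrow0}r^{-\gamma}E^*(r,z)=\infty
\]
form a set of zero $(d-2+\gamma)$-dimensional parabolic measure. We show that every other point is a Lebesgue point. Theorem \ref{th3} then follows on letting $\gamma\searrow1-2/d$.

Move the point to the origin and omit it from the notation. Choose $R\le1$ such that $\overline{Q^*(R)}\subset Q_T$ and
\begin{equation}\label{Edec}
E^*(r)\le Cr^\gamma\qquad\text{for }r\le R.
\end{equation}
Let $\chi$ be the indicator function of $Q^*(R)$, and put
\[
U=\Gamma*(\chi\,u\otimes u),\qquad\Phi(r)=r^{-d}\int_{Q^*(r)}\chi|u|^2,
\]
the convolution being in space and time. Thus $\Phi(r)=F^*(r)$ for $r\le R$.

\begin{lemma}\label{hcont}
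The field $h=u-U$ agrees almost everywhere in $Q^*(R)$ with a continuous field.
\end{lemma}

\begin{proof}
Let $q=(d+2)/(d+1)$. Since $u\in L_{2(d+2)/d}(Q_T)$, we have $u\cdot\nabla u\in L_q(Q_T)$. Maximal regularity for the Stokes system \cite{GS} then provides a pressure $p\in L_{q,\mathrm{loc}}(Q_T)$. The field $U$ solves the Stokes system in $\bR^{d+1}$ with force $-\nabla\cdot(\chi u\otimes u)$, and its pressure lies in $L_{(d+2)/d}$. Let $W$ be the solution in the whole space with force $\chi f$ which vanishes for $t\le-R^2$. It is continuous, and its pressure is locally in $L_q$.

Hence $h-W$ solves the homogeneous Stokes system in $Q^*(R)$ with a pressure $\pi\in L_{q,\mathrm{loc}}$. As $\pi$ is harmonic in $x$, its gradient is locally in $L_q$ in time with values in $L_\infty$. The heat potential of such a function is continuous. Locally, $h-W$ differs from such a potential by a caloric function, so it is continuous as well.
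\end{proof}

\begin{proposition}\label{Fdec}
There is $\alpha>1$ such that $\Phi(r)\le Cr^\alpha$ for all $r>0$.
\end{proposition}

\begin{proof}
Only small $r$ matter. By \eqref{Edec}, $E^*\le\varepsilon_*$ on some interval $(0,r_0]$. Apply Lemma \ref{means} with outer radius in $(r_0/2,r_0]$. It gives \eqref{rec} for $F^*$, so $F^*$ is bounded, as in the proof of Proposition \ref{EF}. Inserting this bound and \eqref{Edec} into Lemma \ref{means}, we get $\Phi(r)\le Cr^\gamma$.

Suppose now that $\Phi(r)\le Cr^\alpha$ for some $\alpha\in(\gamma/2,1)$. Let $r\le R/4$, $\lambda\ge1$, and $\delta=r/\lambda$. In $Q^*(r)$ we write
\[
u=(u-\varphi_\delta*u)+\varphi_\delta*h+\Gamma_\delta*(\chi\,u\otimes u)
\]
and estimate $r^{-d/2}$ times the $L_2(Q^*(r))$ norm of each term. The first contributes at most $N\lambda^{-1}E^*(2r)^{1/2}$. The second contributes at most $Cr$, by Lemma \ref{hcont}. In the third, the part of $\chi u\otimes u$ in $Q^*(4r)$ contributes at most $N\lambda^{d/2}\Phi(4r)$, by Young's inequality and \eqref{ker}. The remaining part contributes at most $N\sum_{j\ge3}2^{-j}\Phi(2^jr)$, by the pointwise bound in \eqref{ker}. Since $\alpha<1$, we obtain
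\[
\Phi(r)^{1/2}\le C\big(\lambda^{-1}r^{\gamma/2}+\lambda^{d/2}r^\alpha\big).
\]
The choice $\lambda=r^{(\gamma-2\alpha)/(d+2)}\ge1$ gives
\[
\Phi(r)\le Cr^{(d\gamma+4\alpha)/(d+2)}.
\]

Let $\alpha_*\ge\gamma$ be the supremum of the exponents $\alpha$ for which $\Phi(r)\le Cr^\alpha$. If $\alpha_*\le1$, we let $\alpha\nearrow\alpha_*$ and find $(d+2)\alpha_*\ge d\gamma+4\alpha_*$. This means $\alpha_*\ge d\gamma/(d-2)>1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By Proposition \ref{Fdec},
\begin{equation}\label{dom}
\int\chi(z')|u(z')|^2|z'|^{-d-1}\,dz'<\infty.
\end{equation}
So the integral defining $U(0)$ converges absolutely. Write $U=U_1+U_2$, where $U_1$ is generated by the part of $\chi u\otimes u$ in $Q^*(4r)$. For $z'\in Q^*(4r)$ we have $\int_{Q^*(r)}|\Gamma(z-z')|\,dz\le Nr$. Hence the mean of $|U_1|$ over $Q^*(r)$ is at most $N\Phi(4r)/r$, which tends to zero.

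For $z\in Q^*(r)$ and $z'\notin Q^*(4r)$ we have $|\Gamma(z-z')|\le N|z'|^{-d-1}$. Also $\Gamma(z-z')\to\Gamma(-z')$ as $z\to0$, for almost every $z'$. By \eqref{dom} and dominated convergence, $\sup_{Q^*(r)}|U_2-U(0)|\to0$ as $r\to0$. In view of Lemma \ref{hcont}, the origin is a Lebesgue point of $u$ with $c=h(0)+U(0)$.
\end{proof}

\section*{Appendix}
\begin{proof}[Proof of Lemma \ref{moll}]
Choose $\xi\in C_0^\infty(\bR^d;\bR^d)$ with $|\xi|\le1/2$, equal on $\partial\Omega$ to half the outer unit normal. For small $\delta$, the map $X(x)=x+\delta\xi(x)$ is a diffeomorphism of $\bR^d$. The Piola transform
\[
\tilde g=\det(\nabla X)(\nabla X)^{-1}\,g\circ X
\]
of $g\in V$ is divergence free in $\bR^d$.

Let $\varrho$ be the signed distance to $\partial\Omega$, positive outside $\Omega$. If $\varrho(x)>\delta/2$, then $\varrho(X(x))>0$. If $-\delta/4\le\varrho(x)\le\delta/2$, then
\[
\varrho(X(x))=\varrho(x)+\delta/2+O(\delta^2)>0
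\]
for small $\delta$. Thus $\tilde g=0$ on $\{\varrho\ge-\delta/4\}$, and $J_\delta g:=\varphi_{\delta/8}*\tilde g$ belongs to $\cV$.

Since $X$ maps $B(x,\delta/8)$ into $B(x,\delta)$, a change of variables gives \eqref{J2}. The matrix in the definition of $\tilde g$ differs from the identity by $O(\delta)$ in $C^1$, and $\|g\circ X-g\|_{L_2(\bR^d)}\le N\delta\|\nabla g\|_2$. With the Poincar\'e inequality in $V$, these facts give \eqref{J1}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{strong}]
Shift time so that $s=0$. We solve
\[
v(t)=S(t)a+\int_0^tS(t-\tau)\bP f\,d\tau-\mathcal B(v,v)(t),
\]
where
\[
\mathcal B(v_1,v_2)(t)=\int_0^tS(t-\tau)\bP\nabla\cdot(v_1\otimes v_2)\,d\tau.
\]
We work in the space $Y$ of those $v\in C([0,s_1];\Cs)\cap C((0,s_1];C^1(\bar\Omega))$ for which
\[
\|v\|_Y=\sup_t\big(\|v(t)\|_\infty+t^{1/2}\|\nabla v(t)\|_\infty\big)<\infty.
\]
Writing $S(t)=S(t/2)S(t/2)$ and using \eqref{S1}, we see that \eqref{S2} and \eqref{S3} hold for the gradients with $t^{-3/4}$ in place of $t^{-1/4}$. Hence the first two terms of the equation have norm at most $N(\|a\|_\infty+r^{3/2}\|f\|_\infty)=Nb/r$ in $Y$.

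For $v_1,v_2\in Y$, the field $\mathsf G=v_1\otimes v_2$ vanishes on $\partial\Omega$ together with its gradient, and
\[
\|\mathsf G(\tau)\|_\infty^{1/2}\|\nabla\mathsf G(\tau)\|_\infty^{1/2}\le N\tau^{-1/4}\|v_1\|_Y\|v_2\|_Y.
\]
Therefore $\|\mathcal B(v_1,v_2)\|_Y\le Nr\|v_1\|_Y\|v_2\|_Y$. For small $\kappa$, the contraction principle gives a solution satisfying \eqref{vbd}. We decrease $\kappa$ so that $N_0\kappa\le1/2$. As $v\otimes v$ is bounded, the linear $L_2$ theory shows that $v\in L_2(0,s_1;V)$ and $v_t\in L_2(0,s_1;V^*)$. It also shows that $v$ satisfies \eqref{weak} and the energy equality.

It remains to prove \eqref{wbd}. Since $u\cdot\nabla u\in L_1(Q_T)$, we may write the nonlinear term in \eqref{weak} as $-(u\cdot\nabla u,\phi)$. For $\phi\in V\cap L_\infty$, Lemma \ref{moll} shows that $J_\delta\phi\to\phi$ weakly in $V$ and weakly-$*$ in $L_\infty$. So \eqref{weak} extends to such $\phi$.

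Extend $v$ by reflection in time and mollify it in time. The mollifications converge to $v$ uniformly and in $L_2(0,s_1;V)$, and their time derivatives converge in $L_2(0,s_1;V^*)$. Use them as test functions for $u$, pass to the limit, and use the equation for $v$. This gives
\[
(u,v)\big|_0^t=\int_0^t\big[-2(\nabla u,\nabla v)-(w\cdot\nabla u,v)+(f,u+v)\big]\,d\tau.
\]
Here $(w\cdot\nabla u,v)=(w\cdot\nabla w,v)$, because $w\in H$ is orthogonal to $\nabla|v|^2\in L_2$. Add \eqref{energy} to the energy equality for $v$, and subtract twice the last identity. We obtain
\begin{align*}
\|w(t)\|_2^2+2\int_0^t\|\nabla w\|_2^2\,d\tau
&\le\|w(0)\|_2^2+2\int_0^t(w\cdot\nabla w,v)\,d\tau\\
&\le\|w(0)\|_2^2+\int_0^t\big(\|\nabla w\|_2^2+\|v\|_\infty^2\|w\|_2^2\big)\,d\tau.
\end{align*}
Since $\int_0^{s_1}\|v\|_\infty^2\,d\tau\le(N_0\kappa)^2\le1/4$, Gronwall's inequality gives \eqref{wbd}.
\end{proof}

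\end{document}
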